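\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stochastic Wave-Function Simulation in an Environment with Long and Irregular Memory: The Optimal Size of the Virtual Cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermal and the irreversibly emitted excitations of a bosonic environment can be sampled classically, so the cost of a real-time simulation is set by the virtual excitations. We determine this cost for environments whose memory function is only known to decay as $t^{-p}$, with $1/2<p<2$ and no analyticity of the spectral density. We construct a stochastic wave-function method which keeps many quanta in a few virtual modes and a few quanta in all the others. It has a proved error bound and no sign problem, at any coupling, temperature and driving. Up to time $T$, both its virtual space and its running time are of size $\exp\bigl(T^{(4-2p)/3}\bigr)$, apart from logarithmic factors in the exponent. The power $(4-2p)/3$ is optimal for the virtual space. For an explicit spin-boson model, any sequential simulation with a smaller power must have a stretched-exponentially large sampling weight.
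\end{abstract}

\section{INTRODUCTION}

A small quantum system exchanging excitations with a bosonic continuum describes solid-state qubits, emitters in structured waveguides, molecular energy transfer and, after bosonization, the Kondo impurity. The continuum enters through its memory function $M(t)$, the Fourier transform of the spectral density $J(\omega)$. Efficient methods exist when $M$ decays quickly, or when $J$ is analytic apart from a few singular points. A disordered or multiply scattering medium need not meet either condition. Its spectral density may fluctuate on every frequency scale, and $M(t)$ then has an irregular power-law tail. For such environments, the error bounds known to us guarantee nothing better than a cost exponential in the simulated time $T$.

Polyakov and Rubtsov \cite{PR} proposed to divide the field of the environment into thermal, emitted and virtual parts. They sampled the first two parts in the manner of Di\'osi, Gisin and Strunz \cite{DGS}, and dropped the third, without an error estimate. They also argued that sampling the virtual part would cause a generalized sign problem. This leaves the question of how much of the virtual field has to be kept.

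In this work we answer the question for power-law memory. We assume only that
\begin{equation}
\int_{\tau}^{2\tau}|M(t)|^{2}dt\le A\,\tau^{1-2p}\quad\text{for all }\tau\ge1,
\label{decay}
\end{equation}
which holds whenever $|M(t)|=O(t^{-p})$. For $1/2<p<2$ we prove that a virtual space of dimension $D$ with
\begin{equation}
\ln D=O\bigl(T^{\theta}\ln^{3}(T/\varepsilon)\bigr),\qquad\theta=\frac{4-2p}{3}<1,
\label{main}
\end{equation}
gives the reduced density matrix with error $\varepsilon$. The cost is polynomial in $D$, and the trajectories are normalized. We then prove that $\theta$ cannot be lowered by any sequential method, unless its sampling weight becomes stretched-exponentially large.

Several lines of earlier work are close to ours. Virtual quanta were restored by a truncated basis in \cite{dressed}, and in a different form in the hierarchy of pure states \cite{HOPS}. Polyakov \cite{Kotelnikov} measures outgoing modes as soon as they decouple and keeps a moving set of relevant modes. We adopt this architecture, which is related to collision models \cite{collision}. In those works the truncation of the virtual occupations is checked numerically. Among rigorous results, Trivedi, Malz and Cirac \cite{TMC} prove convergence of discrete-mode approximations for general environments. Vilkoviskiy and Abanin \cite{VA} obtain a polynomial bond dimension for the zero-temperature Ohmic environment. Huang et al.\ \cite{Huang} bound the number of exponentials needed to represent $M$, and Trowbridge \cite{Trowbridge} gives a quasipolynomial algorithm for bosonic environments. The last three works use piecewise analyticity of $J$, which we do not assume. Chen and Liu \cite{ChenLiu} count the equations needed for one given system dynamics. This is a different quantity from the size of a system-independent representation of the environment, which is studied here.

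In Section \ref{field} we bound the occupation of arbitrary modes and separate the emitted modes from the virtual ones. Section \ref{trunc} gives the algorithm and its error for any spectral shape. Equation (\ref{main}) is derived in Section \ref{power}. Section \ref{lower} presents the spin-boson model which saturates it, and Section \ref{concl} concludes.

\section{QUANTUM FIELD OF ENVIRONMENT: THERMAL, EMITTED AND VIRTUAL MODES}\label{field}

In the interaction picture of the environment, the Hamiltonian is
\begin{equation}
H(t)=H_{\rm sys}(t)+a\,b^{\dagger}(g_t)+a^{\dagger}b(g_t),\qquad g_t(\omega)=\sqrt{J(\omega)}\,e^{i\omega t}.
\label{H}
\end{equation}
Here $[b(f),b^{\dagger}(f')]=\langle f,f'\rangle$, and
\[
\langle g_t,g_s\rangle=M(t-s)=\int J(\omega)e^{-i\omega(t-s)}d\omega .
\]
The system has any finite dimension $d$, and the drive $H_{\rm sys}(t)$ is arbitrary. Initially the system is in a pure state, and the environment is in an independent thermal state with occupations $\bar n(\omega)$. We choose the normalization and the unit of time so that $\|a\|\le1$ and $M(0)\le1$. This does not restrict the coupling strength. We assume
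\[
\int(1+|\omega|)(1+\bar n(\omega))J(\omega)\,d\omega\le\Lambda,\qquad\Lambda\ge1 .
\]
Throughout, $T\ge2$ is an integer, $0<\varepsilon\le1/2$, and $\ell=\ln(\Lambda T/\varepsilon)$. For operators, $\|\cdot\|_k$ is the Schatten norm.

The thermal state is a Gaussian mixture of coherent states. As in \cite{PR}, we may therefore start from the vacuum and add $a\,v^{*}(t)+a^{\dagger}v(t)$ to $H_{\rm sys}$. Here $v$ is a circular complex Gaussian noise with
\[
\mathbb{E}\,v(t)v^{*}(s)=\int\bar n(\omega)J(\omega)e^{-i\omega(t-s)}d\omega .
\]
Our occupation estimates are uniform in $H_{\rm sys}$, so they hold for each realization of $v$.

\paragraph{Occupation of a set of modes.}
Let $\Psi(t)$ evolve from the vacuum under (\ref{H}), with $g_t$ replaced by any bounded piecewise continuous family of vectors $u(t)$. Choose a positive probability density $\varrho$ on $[0,t]$, and define an operator from $L^{2}[0,t]$ to the one-particle space by
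\[
Wf=\int_0^t u(s)\varrho(s)^{-1/2}f(s)\,ds .
\]
Let $N_P$ count the quanta in the range of a one-particle projector $P$. We show that
\begin{equation}
\langle N_P(N_P-1)\cdots(N_P-k+1)\rangle_{\Psi(t)}\le\|PW\|^{2k}.
\label{moments}
\end{equation}
Since $[b(f),H(s)]=\langle f,u(s)\rangle a$, repeated use of Duhamel's formula gives
\[
b(f_1)\cdots b(f_k)\Psi(t)=(-i)^{k}\int_{[0,t]^{k}}\prod_{i=1}^k\langle f_i,u(s_i)\rangle\,X(s_1,\dots,s_k)\,d^{k}s .
\]
The vector $X$ is obtained from $\Psi(0)$ by the unitary evolution, with $a$ inserted at the times $s_1,\dots,s_k$. Hence $\|X\|\le1$. We sum the squared norms over all $f_i$ in an orthonormal basis of the range of $P$. The left side gives the factorial moment. The right side gives $\|((PW)^{\otimes k}\otimes1)Y\|^{2}$, where $Y=X\prod_i\varrho(s_i)^{1/2}$ has $L^{2}$ norm at most one. This proves (\ref{moments}).

Put $\mu=\|PW\|^{2}$. Markov's inequality for $\binom{N_P}{k}$ yields
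\begin{equation}
\Pr(N_P\ge k)\le\mu^{k}/k!\le e^{-k}\quad\text{for }k\ge e^{2}\mu .
\label{tail}
\end{equation}
For the total number of quanta we take $P=1$ and constant $\varrho$. Then $\mu\le t^{2}\sup_s\|u(s)\|^{2}$.

\paragraph{Time grid.}
Let $\Delta$ be the largest power of two not exceeding $\varepsilon^{2}/(6400\Lambda T^{4})$. Put $n=T/\Delta$, $\delta=\Delta^{2}$ and $I_j=[(j-1)\Delta,j\Delta)$. On $I_j$ we freeze $v$ at its initial value and replace $g_t$ by a constant vector $u_j$. These vectors are specified by their Gram matrix
\begin{equation}
\langle u_j,u_k\rangle=\frac1{\Delta^{2}}\int_{I_j}dt\int_{I_k}ds\,M(t-s)e^{-\delta|t-s|}+\frac{2\pi\delta}{\Delta}\,\mathbf 1_{j=k}.
\label{gram}
\end{equation}
The last term is a weak white noise, which makes the $u_j$ linearly independent. Note that $\|u_j\|^{2}\le2$.

The reduced dynamics depends only on the inner products of the coupling vectors. To compare the two models we may therefore place them in a common space. Take unit vectors $y_t$ with $\langle y_t,y_s\rangle=e^{-\delta|t-s|}$, and orthonormal vectors $o_j$. We represent $g_t$ by $(g_t\otimes y_0)\oplus0$, and put
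\[
u_j=\Bigl(\Delta^{-1}\int_{I_j}g_s\otimes y_s\,ds\Bigr)\oplus\sqrt{2\pi\Delta}\,o_j .
\]
Both $\|g_t-g_s\|^{2}$ and $\mathbb{E}|v(t)-v(s)|^{2}$ are at most $2\Lambda|t-s|$. For $t\in I_j$ the two coupling vectors thus differ by at most
\[
\sqrt{2\Lambda\Delta}+\sqrt{2\delta T}+\sqrt{2\pi\Delta}\le6\sqrt{\Lambda\Delta}.
\]
By (\ref{moments}), the original model has on average at most $T^{2}$ quanta. Duhamel's formula then bounds the mean distance between the two wave functions by
\[
2T\sqrt{2\Lambda\Delta}+12T\sqrt{1+T^{2}}\sqrt{\Lambda\Delta}\le20T^{2}\sqrt{\Lambda\Delta}\le\varepsilon/4 .
\]
Hence the grid changes the reduced density matrix by at most $\varepsilon/2$ in trace norm. From now on $\Psi(t)$ denotes the wave function of the grid model.

\paragraph{Emitted and virtual modes.}
Let $F_m$ be the span of $u_{m+1},\dots,u_n$, and let $\Pi_m$ be the projector onto it. Orthogonalization in reverse time order, which is a Cholesky factorization of (\ref{gram}), gives
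\[
F_{m-1}=F_m\oplus\mathbb{C}e_m .
\]
The mode $e_m$ is orthogonal to all later coupling vectors. It is irreversibly emitted at step $m$, and it can be measured without affecting the reduced dynamics. We call the modes of $F_m$ virtual at time $m\Delta$.

\section{CONTROLLED APPROXIMATION TO VIRTUAL EXCITATIONS}\label{trunc}

At time $m\Delta$, step $j\le m$ has age $s_j=(m-j)\Delta$. On $I_j$ we choose
\[
\varrho=\frac1{S(1+s_j)},\qquad S=\sum_{j\le m}\frac{\Delta}{1+s_j}=O(\ell).
\]
In the basis of normalized indicators of the intervals $I_j$, the operator $\Pi_mW$ becomes the matrix $W_m$ with columns
\begin{equation}
W_m|j\rangle=\sqrt{S\Delta(1+s_j)}\;\Pi_mu_j,\qquad j\le m .
\label{W}
\end{equation}
Let $\mu_1^{(m)}\ge\mu_2^{(m)}\ge\dots$ be its squared singular values, continued by zeros. We define
\begin{equation}
\mathcal K=\min_{K\ge0}\max_m\bigl(K+\mu_{K+1}^{(m)}\bigr),
\label{index}
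\end{equation}
and fix a minimizing integer $K$. This number depends only on $M$ and on the grid. The compression of a memory by singular values of a past-to-future map is familiar from linear model reduction \cite{Glover}.

We call the first $K$ left singular vectors of $W_m$ the \emph{heavy} modes, and their orthogonal complement in $F_m$ the \emph{light} modes. If $\dim F_m\le K$, all modes are heavy. For the light modes, (\ref{tail}) holds with $\mu=\mu_{K+1}^{(m)}\le\mathcal K$. We set
\[
\eta=\frac{\varepsilon}{16n},\qquad R=\lceil2e^{2}T^{2}+2\ln(1/\eta)\rceil,\qquad N=\lceil e^{2}\mathcal K+2\ln(1/\eta)\rceil .
\]
By (\ref{tail}), the probability of more than $R$ quanta in total is at most $\eta^{2}$ at all times. The same bound holds for more than $N$ light quanta at time $m\Delta$. Our choice of $\Delta$ ensures that $R\le n$ and $\Delta\sqrt{2(R+1)}\le1$.

Let $Q_m$ project onto at most $R$ quanta in $F_{m-1}$. Let $P_m$ project onto at most $R$ quanta in $F_m$, of which at most $N$ are light. The retained virtual space has dimension at most
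\begin{equation}
D=(R+1)^{K}(n+1)^{N},\qquad\ln D=O\bigl(\ell(\mathcal K+\ell)\bigr).
\label{D}
\end{equation}

The stochastic recipe is as follows. We sample the thermal noise and start from the vacuum. At step $m$ we apply the propagator $\widetilde U_m$ generated by $Q_mH(t)Q_m$ on $I_m$, and then the projector $P_m$. We count the quanta in the mode $e_m$, so that
\begin{equation}
\psi\longmapsto\frac{A_k\psi}{\|A_k\psi\|}\quad\text{with probability }\|A_k\psi\|^{2},\qquad A_k=\langle k|_{e_m}P_m\widetilde U_m .
\label{recipe}
\end{equation}
With the remaining probability we set $\psi=0$. Since $F_n=0$, the final $\psi$ is a vector of the system alone.

\paragraph{Error.}
Put $\Phi_0=\Psi(0)$, $\Phi_m=P_m\widetilde U_m\Phi_{m-1}$ and $\Psi_m=\Psi(m\Delta)$. The measurement of $e_m$ commutes with all later operations. For fixed thermal noise, the mean of $|\psi\rangle\langle\psi|$ is therefore ${\rm Tr}_{\rm env}|\Phi_n\rangle\langle\Phi_n|$. Since $Q_m\Phi_{m-1}=\Phi_{m-1}$, we have
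\begin{align*}
\Phi_m-\Psi_m={}&P_m\widetilde U_mQ_m(\Phi_{m-1}-\Psi_{m-1})+P_m(\widetilde U_mQ_m\Psi_{m-1}-Q_m\Psi_m)\\
&-P_m(1-Q_m)\Psi_m-(1-P_m)\Psi_m .
\end{align*}
The first term has norm at most $\|\Phi_{m-1}-\Psi_{m-1}\|$. We have $\|Q_mH(1-Q_m)\|\le\sqrt{2(R+1)}$ and $\|(1-Q_m)\Psi(t)\|\le\eta$. By Duhamel's formula, the second term has norm at most $\eta$. The last two terms have norms at most $\eta$ and $2\eta$. Thus $\|\Phi_n-\Psi_n\|\le4n\eta=\varepsilon/4$, and the truncation adds at most $\varepsilon/2$ to the error in trace norm.

\paragraph{Cost.}
We count arithmetic operations, with (\ref{gram}) and the covariance of the frozen thermal noise given as input. For this count only, the norm and the Lipschitz constant of $H_{\rm sys}(t)$ are assumed to be polynomially bounded. Let $\mathcal S\subset F_{m-1}$ be spanned by the old and new heavy modes, $u_m$ and $e_m$. Its dimension is at most $2K+2$. There are at most $N$ quanta outside $\mathcal S$, and the Hamiltonian conserves their number. The whole step therefore takes place in a space of dimension at most
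\[
d\,(R+1)^{2K+2}(n+1)^{N}\le d\,D^{4}.
\]
The changes of mode basis take $O(n^{2})$ two-mode rotations, first among the old light modes and then inside $\mathcal S$. None of them leads out of this space. The remaining task is to integrate a Schr\"odinger equation of this dimension to inverse polynomial accuracy. We have obtained the following statement.

\medskip\noindent\textbf{Theorem 1.} \emph{For every environment, drive and initial state as above, the recipe (\ref{recipe}) produces random vectors $\psi$ of norm one or zero with}
\[
\bigl\|\mathbb{E}\,|\psi\rangle\langle\psi|-\rho_{\rm sys}(T)\bigr\|_1\le\varepsilon .
\]
\emph{The dimension $D$ of its virtual space obeys (\ref{D}), independently of the system. One trajectory costs $(dD)^{O(1)}$ operations on average.}\medskip

Samples of an observable $O$ are bounded by $\|O\|$. Hence $O(\varepsilon^{-2})$ trajectories give statistical error $\varepsilon\|O\|$ at any $T$, and there is no sign problem. The zero-order approximation of \cite{PR} has its counterpart in the choice $K=N=0$.

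Finally, $\mu_{K+1}^{(m)}$ is bounded both by $\|W_m\|_2^{2}/(K+1)$ and by $\|W_m\|_4^{2}/\sqrt{K+1}$. It follows that
\begin{equation}
\mathcal K\le2\max_m\|W_m\|_2,\qquad\mathcal K\le2\max_m\|W_m\|_4^{4/3}.
\label{schatten}
\end{equation}
From (\ref{W}) we have $\|W_m\|_2^{2}\le2ST(1+T)$. The first inequality thus gives $\ln D=O(\ell^{3/2}T+\ell^{2})$ for any spectral shape. The second one leads to (\ref{main}).

\section{SIZE OF THE VIRTUAL CLOUD FOR POWER-LAW MEMORY}\label{power}

We now assume (\ref{decay}) with $1/2<p\le2$, and put $\nu=(2p-1)/4\le3/4$. Constants $C$ depend only on $A$ and $p$. Summing (\ref{decay}) over dyadic intervals, and using $|M|\le1$ for $|t|\le1$, we find
\begin{equation}
\int\min(1,h^{4}t^{4})\,|M(t)|^{2}dt\le Ch^{4\nu}\quad\text{for all }h>0 .
\label{smooth}
\end{equation}
Let $J_\delta\ge0$ be the spectral density of $M(t)e^{-\delta|t|}$, and let $f=\sqrt{\delta+J_\delta}$. Since $J_\delta\le1/(\pi\delta)$, we have $\delta\le f^{2}\le1/\delta$. We write $L=\ln(1/\delta)=O(\ell)$. The estimate (\ref{smooth}) will be carried over to $f$, then to a causal function of modulus $f$, and then to $W_m$.

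\paragraph{Square root of the spectral density.}
Fix $h>0$. Let $q\ge\delta$ be the Gaussian smoothing of $f^{2}$ which multiplies the memory function by $e^{-h^{2}t^{2}}$. Plancherel's theorem and (\ref{smooth}) give
\[
\|f^{2}-q\|_{L^2}^{2}+h^{4}\|q''\|_{L^2}^{2}\le Ch^{4\nu}.
\]
We use the inequality of Lions and Villani \cite{LV}, which here has a short proof. As $q'$ vanishes at infinity, integration by parts gives
\[
\int\frac{q'^{4}}{q^{2}}=3\int\frac{q'^{2}q''}{q}\le3\Bigl(\int\frac{q'^{4}}{q^{2}}\Bigr)^{1/2}\|q''\|_{L^2}.
\]
Hence $\|(\sqrt q)'\|_{L^4}^{4}\le\frac9{16}\|q''\|_{L^2}^{2}$. We also have $|f-\sqrt q|^{4}\le|f^{2}-q|^{2}$. Therefore
\begin{equation}
\|f(\cdot+h)-f\|_{L^4}\le2\|f-\sqrt q\|_{L^4}+h\|(\sqrt q)'\|_{L^4}\le Ch^{\nu}.
\label{root}
\end{equation}

\paragraph{Causal coupling function.}
In the upper half-plane we define the outer function \cite{Garnett}
\[
c(z)=\sqrt\delta\,\exp\Bigl(\frac1{\pi i}\int\frac{\ln(f(y)/\sqrt\delta)}{y-z}\,dy\Bigr).
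\]
It is bounded, and its boundary values have modulus $f$. The numerator of the integrand is bounded and integrable, so $c-\sqrt\delta$ belongs to the Hardy space $H^{2}$. By the Paley--Wiener theorem,
\[
c(z)=\sqrt\delta+\int_0^\infty\kappa(t)e^{izt}dt,\qquad\kappa\in L^{2}.
\]
We extend $\kappa$ by zero to negative times.

The next estimate is of the type used by Dyakonov \cite{Dyakonov} to control an analytic function by its modulus. Let $z=x+ih$, and let $\mathcal P$ denote the average over $y$ with the Poisson weight $h/(\pi|y-z|^{2})$. Put $G=|c(z)|$, so that $\mathcal P\ln(f/G)=0$. We differentiate $c$ and use $\int(y-z)^{-2}dy=0$ to subtract a constant from the logarithm. With $(\cdot)_+$ denoting the positive part, this gives
\begin{align*}
h|c'(z)|&\le G\,\mathcal P|\ln(f/G)|=2G\,\mathcal P\bigl(\ln(f/G)\bigr)_+\le2\mathcal P(f-G)_+\\
&\le2\mathcal P|f-f(x)|+2\bigl(f(x)-G\bigr)_+ .
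\end{align*}
For $e^{-L}\le s\le1$ one has $1-s\le-\ln s\le(1+L)(1-s)$. Consequently
\[
\bigl(f(x)-G\bigr)_+\le f(x)\Bigl(\ln\frac{f(x)}G\Bigr)_+\le f(x)\,\mathcal P\Bigl(\ln\frac{f(x)}f\Bigr)_+\le(1+L)\,\mathcal P|f-f(x)| .
\]
We take the $L^{4}$ norm in $x$, using Minkowski's inequality and (\ref{root}):
\[
h\|c'(\cdot+ih)\|_{L^4}\le CL\int\frac{h|y|^{\nu}}{y^{2}+h^{2}}\,dy\le CLh^{\nu}.
\]
The integral converges because $\nu<1$. Integration over the height, which converges because $\nu>0$, yields
\begin{equation}
\|c(\cdot+ih)-c\|_{L^4}\le CLh^{\nu}.
\label{outer}
\end{equation}

\paragraph{Singular values.}
The singular values of $W_m$ depend only on the Gram matrix (\ref{gram}). Since $|c|^{2}=\delta+J_\delta$, this matrix is realized in $L^{2}(\mathbb{R})$ by
\[
u_j=\frac{\sqrt{2\pi}}{\Delta}\bigl(\sqrt\delta\,\mathbf 1_{I_j}+\kappa*\mathbf 1_{I_j}\bigr).
\]
All elements of $F_m$ now vanish before the time $m\Delta$, so $\Pi_m$ sees only the later part of each $u_j$. For $j\le m$ this part is given by the Hankel operator
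\[
(\mathsf Hw)(t)=\int_0^\infty\kappa(t+s)w(s)\,ds,\qquad t>0,
\]
where $t$ is counted from $m\Delta$ and $s$ is the age.

We divide the columns of $W_m$ into a block with $s_j<1$ and blocks with $\tau\le s_j<2\tau$, where $\tau=1,2,4,\dots$ and $\tau<T$. By (\ref{W}), the first block has Hilbert--Schmidt norm at most $2\sqrt S$, and so the same bound holds for its Schatten 4-norm. Block $\tau$ has Schatten 4-norm at most $\sqrt{2\pi S(1+2\tau)}\,\|\mathsf HE_\tau\|_4$, where $E_\tau$ restricts the age to $[\tau,2\tau]$.

Put $h=1/\tau$ and $k(t)=\kappa(t)(1-e^{-ht})$. The Fourier transform of $k$ is $\hat k=c-c(\cdot+ih)$. Let $\mathsf H_k$ be the Hankel operator with kernel $k(t+s)$. The expansion
\[
\kappa(t+s)=\sum_{l\ge0}e^{-lht}\,k(t+s)\,e^{-lhs}
\]
shows that $\|\mathsf HE_\tau\|_4\le\sum_{l\ge0}e^{-l}\|\mathsf H_kE_\tau\|_4$. After the reflection $s\to-s$, the operator $\mathsf H_k$ is a restriction of the convolution $\mathsf C$ with $k$. Denoting the reflected interval projector again by $E_\tau$, we find
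\[
\|\mathsf H_kE_\tau\|_4^{4}\le\|E_\tau\mathsf C^{\dagger}\mathsf CE_\tau\|_2^{2}\le\|\mathsf C^{\dagger}\mathsf CE_\tau\|_2^{2}=\frac{\tau}{2\pi}\int|\hat k|^{4}d\omega\le CL^{4}\tau^{1-4\nu}.
\]
The last step uses (\ref{outer}). Thus block $\tau$ contributes at most $C\sqrt S\,L\,\tau^{3/4-\nu}$, and $3/4-\nu=1-p/2$. Summing over the blocks, we get
\[
\|W_m\|_4\le C\ell^{3/2}T^{1-p/2}\quad(p<2),\qquad\|W_m\|_4\le C\ell^{5/2}\quad(p=2).
\]
We insert this into (\ref{schatten}) and (\ref{D}).

\medskip\noindent\textbf{Theorem 2.} \emph{Under the decay condition (\ref{decay}), the virtual space in Theorem 1 satisfies}
\[
\ln D\le C\ell^{3}\,T^{(4-2p)/3}\quad\text{for }1/2<p<2,\qquad\ln D\le C\ell^{13/3}\quad\text{for }p=2 .
\]
\medskip

The heavy modes matter here. With a cutoff on the number of virtual quanta alone ($K=0$), the same estimates give only the power $T^{2-p}$.

\section{A SPIN-BOSON MODEL WHICH SATURATES THE BOUND}\label{lower}

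We first say which methods the lower bound covers. A \emph{sequential scheme} returns a random operator $\rho_\xi$ on the system, whose mean approximates $\rho_{\rm sys}(T)$. It has the following two properties for each value $\xi$ of its random variables.
\begin{enumerate}
\item It propagates the initial density matrix linearly, and at every integer time it holds a list of at most $\chi$ operators on the system.
\item If $H_{\rm sys}(t)$ and $a$ act trivially on a tensor factor of the system between two integer times, then so does the propagation.
\end{enumerate}
The distribution of $\xi$ and scalar normalization factors may depend on the state. The \emph{sampling weight} is $\Gamma=\mathbb{E}\|\rho_\xi\|_1$. The mean has trace close to one, so a large $\Gamma$ means large cancellations between samples, that is, a sign problem.

Our method has $\chi\le D^{2}$ and $\Gamma\le1$. The definition also covers hierarchies of $\chi$ auxiliary density operators and matrix product influence functionals of bond dimension $\chi$. Sampling the entire field by $c$-number noises corresponds to $\chi=1$.

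Fix $1/2<p<2$ and $0<\theta'<\theta$. We construct an environment which can carry about $T^{\theta'}$ qubits from the past to the future.

\paragraph{The spectral density.}
For a large time scale $\tau$ we put
\[
K=\lceil\tau^{\theta'}\rceil,\qquad r=\tau^{(\theta-\theta')/9},\qquad\lambda=\frac{r^{3}\sqrt K}{\tau},\qquad\gamma=\frac1{r\tau}.
\]
Let $\varphi$ be a smooth probability density supported in $[-1,1]$. We take a chirped comb of $K$ disjoint lines,
\[
J_\tau(\omega)=\lambda^{2}\sum_{j=1}^{K}\phi_j(\omega)^{2},\quad\phi_j(\omega)^{2}=\frac1\gamma\varphi\Bigl(\frac{\omega-\omega_j}\gamma\Bigr),\quad\omega_j=\frac r\tau\Bigl(K+j+\frac{j^{2}}K\Bigr).
\]
The modes $\phi_j\ge0$ are orthonormal. Their centers are at least $r/\tau$ apart and lie in $[B_\tau,3B_\tau]$, where $B_\tau=rK/\tau\to0$. The memory function is
\[
M_\tau(t)=\lambda^{2}\hat\varphi(\gamma t)\sum_je^{-i\omega_jt},\qquad\hat\varphi(x)=\int\varphi(y)e^{-ixy}dy .
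\]
We use van der Corput's estimate \cite[Theorem 2.2]{GK}: if a real function $F$ has $|F''|=y>0$ on $[1,K]$, then $|\sum_{j\le K}e^{iF(j)}|\le C(Ky^{1/2}+y^{-1/2})$. In our case $y=2r^{2}x/K$, with $x=\gamma|t|$. Since $\hat\varphi$ decays faster than any power and $p>1/2$,
\begin{align*}
|M_\tau(t)|&\le C\lambda^{2}r\sqrt K\,|\hat\varphi(x)|\,(x^{1/2}+x^{-1/2})\le C\lambda^{2}r\sqrt K\,x^{-p}\\
&=Cr^{7+p}K^{3/2}\tau^{p-2}|t|^{-p}\le C\tau^{-(\theta-\theta')/2}|t|^{-p}.
\end{align*}
Here we used $2-p=3\theta/2$. We also have $|M_\tau(t)|\le K\lambda^{2}\le C\tau^{2\theta-2}$.

Choose an integer $k_0$ so large that $B_{2^{k_0}\tau}\le B_\tau/10$ for all large $\tau$. Let $J$ be the sum of $J_\tau$ over $\tau=2^{k_0i}$, $i\ge i_0$. For large $i_0$ this single spectral density is supported in $[0,1]$ and satisfies $|M(t)|\le(1+|t|)^{-p}$. The centers of comb $\tau$ are at distance at least $B_\tau/2$ from all the other combs. We take zero temperature.

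\paragraph{Controlled displacements.}
The system is a spin with $a=\sigma_z$, together with ancilla registers which do not couple to the environment. Given $T$, we choose the largest scale with $4\tau\le T$ and use the four windows $[(q-1)\tau,q\tau]$, $q=1,\dots,4$. All limits below refer to $\tau\to\infty$.

A vector $z\in\mathbb{C}^{K}$ is called admissible if
\[
|z_j|\le r\ \text{ for all }j,\qquad\sup_{0\le t\le4\tau}\Bigl|\sum_jz_je^{-i\omega_jt}\Bigr|\le2r^{2}\sqrt K .
\]
If the $z_j$ are independent, symmetric and bounded by $r$, then $z$ is admissible with probability $1-o(1)$. Indeed, at a fixed time Hoeffding's inequality bounds the probability that the sum exceeds $r^{2}\sqrt K$ by $4e^{-r^{2}/4}$. The derivative of the sum is at most $rK$, so a union bound over $4\tau K+1$ equally spaced times suffices.

Fix an integer $m$ with $r^{m}\ge\tau^{5}$; it does not depend on $\tau$. Choose smooth real functions $w_q$ supported in $(q-1,q)$, with $\int w_q=1$ and $\int s^{l}w_q(s)\,ds=0$ for $1\le l<m$. Their transforms $\hat w_q(y)=\int w_q(s)e^{iys}ds$ satisfy
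\[
|\hat w_q(y)-1|\le C|y|^{m},\qquad|\hat w_q(y)|\le C|y|^{-m}.
\]
For admissible $z$, consider the waveform
\[
\sigma(t)=\frac2{\lambda\tau}\,w_q(t/\tau)\,{\rm Re}\sum_jiz_je^{-i\omega_jt}.
\]
It obeys $|\sigma|\le C/r\le1$. Up to a phase, the Hamiltonian $\sigma(t)(b(g_t)+b^{\dagger}(g_t))$ generates the displacement $\mathcal D(\alpha)=e^{b^{\dagger}(\alpha)-b(\alpha)}$, where $\alpha=-i\int\sigma(t)g_t\,dt$. Explicitly,
\[
\alpha(\omega)=\frac{\sqrt{J(\omega)}}\lambda\sum_j\bigl[z_j\hat w_q(\tau(\omega-\omega_j))-z_j^{*}\hat w_q(\tau(\omega+\omega_j))\bigr].
\]
On line $j$ we have $\tau|\omega-\omega_j|\le1/r$. All other arguments of $\hat w_q$ have modulus at least $r/2$ on the support of $J$. Hence
\begin{equation}
\alpha=\sum_jz_j\phi_j+\alpha',\qquad\|\alpha'\|\le CKr^{1-m}/\lambda=O(\tau^{-3}).
\label{disp}
\end{equation}

The spin can only take the values $\pm1$. On a grid of spacing $\tau^{-4}$ we therefore choose a $\pm1$ step function $\tilde\sigma$ whose running integral differs from that of $\sigma$ by at most $2\tau^{-4}$. Since $\|g_t\|,\|\partial_tg_t\|\le1$, integration by parts shows that (\ref{disp}) remains true for $\tilde\sigma$. This function is realized by spin flips, and the spin is returned to $|{\uparrow}\rangle$ at the end of the window.

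The flips can be conditioned on the basis state of a register. The accompanying phase is then removed by a diagonal unitary on the same register. Thus, in any window, we can displace the modes $\phi_j$ by an admissible vector which is any function of a register. Instantaneous gates can be replaced by short pulses of $H_{\rm sys}$ with arbitrarily small error.

The correction $\alpha'$ is harmless. If $\widehat N$ is the total number of quanta, then
\[
\|(\mathcal D(\alpha')-1)\Psi\|\le2\|\alpha'\|\,\|(\widehat N+1)^{1/2}\Psi\| .
\]
During four ideal displacements, $\|\widehat N^{1/2}\Psi\|\le4r\sqrt K$. Omitting $\alpha'$ thus changes the state by $o(1)$.

\paragraph{Transfer of entanglement.}
Let $\mathcal X$ be the set of $x\in\{\pm1\}^{K}$ for which $rx$ is admissible. Then $|\mathcal X|\ge2^{K-1}$. Register $\mathsf A$ starts in the uniform superposition over $\mathcal X$, and register $\mathsf B$ starts blank. For each line there are also $Y=\lceil r\rceil$ meter qubits in the state $|+\rangle$. The following protocol is a form of coherent classical communication \cite{Harrow}.

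In the first window we displace the modes by $rx$, conditioned on $\mathsf A$. After this, $\mathsf A$ is never touched again. For each $x$, the commuting quadratures $X_j=(b(\phi_j)+b^{\dagger}(\phi_j))/2$ are Gaussian, with means $rx_j$ and variances $1/4$.

In the second window we displace by $z_j=i\pi y_j/(8r)$, where $y_j$ is the sum of the $\sigma_z$ values of the meters of line $j$. If this $z$ is not admissible, we apply no displacement. Call this operation $V$. The inadmissible meter states have probability $o(1)$. Hence, up to $o(1)$ in norm, $V$ acts on the state as $\prod_j\exp(i\pi y_jX_j/(4r))$, which rotates each meter by the angle $\pi X_j/(2r)$.

If $|X_j-rx_j|\le r/2$, a meter read in the $\sigma_y$ basis reveals $x_j$ with error probability at most $\sin^{2}(\pi/8)<0.15$. Given $X_j$, the meters are independent. The majority votes therefore reproduce the whole of $x$, except with probability
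\[
K\bigl(2e^{-r^{2}/2}+e^{-Y/5}\bigr)+o(1)=o(1).
\]
We add the votes to $\mathsf B$ by a unitary gate. Up to $o(1)$ in norm, its only effect is to set $\mathsf B$ to $x$.

In the third window we apply $V^{-1}$, which restores the meters and the coherent states. In the fourth window we displace by $-rx$, conditioned now on $\mathsf B$; for contents outside $\mathcal X$ we apply no displacement. The environment returns to the vacuum. Up to $o(1)$, the two registers are left in the state
\[
|\Omega\rangle=|\mathcal X|^{-1/2}\sum_{x\in\mathcal X}|x\rangle_{\mathsf A}|x\rangle_{\mathsf B},
\]
and nothing acts on them afterwards. For large $T$, their exact fidelity with $\Omega$ is at least $3/4$.

\paragraph{Consequence for simulations.}
We adapt the usual bound on fidelity in terms of Schmidt rank \cite{TH}. Before time $\tau$, a sequential scheme does not act on $\mathsf B$ or on the meters. At time $\tau$, each of its $\chi$ operators is thus a sum of four products of an operator on $\mathsf A$ and a Pauli matrix of the spin, tensored with the initial state of the other registers. After time $\tau$, the scheme does not act on $\mathsf A$. Therefore the reduction $\rho_\xi^{\mathsf{AB}}$ of each sample is a sum of at most $4\chi$ product operators.

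All $|\mathcal X|^{2}$ nonzero operator Schmidt coefficients of $|\Omega\rangle\langle\Omega|$ equal $1/|\mathcal X|$. The von Neumann trace inequality and the Cauchy--Schwarz inequality give
\[
|\langle\Omega|\rho_\xi^{\mathsf{AB}}|\Omega\rangle|\le\frac{\sqrt{4\chi}}{|\mathcal X|}\,\|\rho_\xi^{\mathsf{AB}}\|_2\le\frac{2\sqrt\chi}{|\mathcal X|}\,\|\rho_\xi\|_1 .
\]
If the scheme has error at most $1/2$ in trace norm, the mean of the left side is at least $1/4$. Hence $\Gamma\sqrt\chi\ge|\mathcal X|/8\ge2^{K-4}$. Since $\tau>T/2^{k_0+2}$, the number $K$ is at least a constant times $T^{\theta'}$. The constant is absorbed by running the construction with a slightly larger $\theta'$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $1/2<p<2$ and $0<\theta'<(4-2p)/3$. There is a zero-temperature environment, with spectrum in $[0,1]$ and $|M(t)|\le(1+|t|)^{-p}$, which has the following property. For every sufficiently large $T$ there is a driven system, coupled through the operator $\sigma_z$ of one spin, on which every sequential scheme with error at most $1/2$ in trace norm satisfies}
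\[
\Gamma\sqrt\chi\ge2^{T^{\theta'}}.
\]
\medskip

Letting $p$ approach $1/2$, we see that the nearly linear bound on $\ln D$ after (\ref{schatten}) also has the optimal power of $T$ among all environments.

\section{CONCLUSION}\label{concl}

We have replaced the uncontrolled treatment of virtual excitations in \cite{PR} by a truncation with a proved error, for any spectral shape and any drive. For memory decaying as $t^{-p}$ with $1/2<p<2$, the optimal worst-case size of the virtual space is
\[
\ln D=T^{(4-2p)/3+o(1)}.
\]
For example, the power is $1/3$ for $p=3/2$ and $2/3$ for $p=1$. Theorem 3 also makes the generalized sign problem of \cite{PR} quantitative for this class: a scheme with a smaller power must have a stretched-exponentially large sampling weight. The bosonized Kondo model has $p=2$, where Theorem 2 gives a quasipolynomial cost. For that analytic spectrum alone, better bounds are known \cite{VA,Trowbridge}. Our bound continues to hold for every irregular modification of the spectrum which preserves (\ref{decay}).

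The results assume a bounded coupling operator and a factorized initial state, and we have not tested the method numerically. Theorem 3 uses many ancillas and fast pulses. It concerns the representation of the environment, and it is not a lower bound on the running time for a given small system. Whether the same power is needed for a single driven spin remains open.

\begin{thebibliography}{99}
\bibitem{PR} E.~A. Polyakov and A.~N. Rubtsov, arXiv:1711.08957.
\bibitem{DGS} L. Di\'osi, N. Gisin and W.~T. Strunz, Phys. Rev. A \textbf{58}, 1699 (1998).
\bibitem{dressed} E.~A. Polyakov and A.~N. Rubtsov, arXiv:1712.04279; arXiv:1812.03918.
\bibitem{HOPS} D. Suess, A. Eisfeld and W.~T. Strunz, Phys. Rev. Lett. \textbf{113}, 150403 (2014).
\bibitem{Kotelnikov} E.~A. Polyakov, arXiv:2206.02952.
\bibitem{collision} D. Cilluffo and F. Ciccarello, arXiv:1903.08700; S.~J. Whalen, arXiv:1906.03449.
\bibitem{TMC} R. Trivedi, D. Malz and J.~I. Cirac, arXiv:2107.07196.
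\bibitem{VA} I. Vilkoviskiy and D.~A. Abanin, Phys. Rev. B \textbf{109}, 205126 (2024).
\bibitem{Huang} Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li and L. Lin, arXiv:2603.25708.
\bibitem{Trowbridge} A. Trowbridge, arXiv:2612.39674.
\bibitem{ChenLiu} C. Chen and R.-B. Liu, arXiv:2509.00424.
\bibitem{Glover} K. Glover, Int. J. Control \textbf{39}, 1115 (1984).
\bibitem{LV} P.-L. Lions and C. Villani, C. R. Acad. Sci. Paris S\'er. I \textbf{321}, 1537 (1995).
\bibitem{Garnett} J.~B. Garnett, \emph{Bounded Analytic Functions} (Academic Press, 1981), Chapter II.
\bibitem{Dyakonov} K.~M. Dyakonov, Acta Math. \textbf{178}, 143 (1997).
\bibitem{GK} S.~W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums} (Cambridge University Press, 1991).
\bibitem{Harrow} A. Harrow, Phys. Rev. Lett. \textbf{92}, 097902 (2004).
\bibitem{TH} B.~M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301 (2000).
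\end{thebibliography}

\end{document}
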